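\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper, total={5.8in, 8.6in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\renewcommand*{\theobservation}{\Alph{observation}}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newenvironment{claim}[1][]{\par\medskip\noindent\textit{Claim#1. }\itshape}{\par\medskip}

\begin{document}
\title{Computing the stab number of trees and block graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{stab number} of a graph is the least $k$ for which it is the intersection graph of axis-parallel rectangles that can all be met by $k$ horizontal lines. For the \emph{exact stab number}, no rectangle may meet two of the lines. Chakraborty and Francis gave polynomial-time algorithms that decide whether these parameters are at most 3 for a tree and at most 2 for a block graph. We remove the restriction on $k$. For either parameter and every $k$, we decide whether it is at most $k$ in time $2^{O(k)}n$ for trees on $n$ vertices, and in time $2^{k^{O(1)}}n+O(m)$ for block graphs with $n$ vertices and $m$ edges. It follows that the stab number and the exact stab number of a tree can be computed in polynomial time, which answers two questions of Chakraborty and Francis. For block graphs, both can be computed in quasi-polynomial time. The algorithms rest on a characterization, valid for all $k$, in terms of a word read along the boundary of a locally correct arrangement of rectangles.
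\end{abstract}

\section{Introduction}
Suppose that each vertex of a graph $G$ is assigned an axis-parallel rectangle so that adjacency of vertices coincides with intersection of rectangles. Such an assignment is a \emph{rectangle intersection representation} of $G$. It is \emph{$k$-stabbed} if it comes with $k$ horizontal \emph{stab lines} that together meet all the rectangles, and \emph{$k$-exactly stabbed} if, in addition, no rectangle meets two stab lines. Following Chakraborty and Francis~\cite{cf}, we call graphs with such representations \emph{$k$-SRIGs} and \emph{$k$-ESRIGs} respectively. The least possible values of $k$ are the \emph{stab number} $stab(G)$ and the \emph{exact stab number} $estab(G)$. One stab line gives precisely the interval graphs. This paper is about computing the two parameters for trees and, more generally, for \emph{block graphs}, the graphs in which every block is a clique.

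\subsection{Motivation and related work}
Chakraborty and Francis~\cite{cf} showed that both parameters are $O(\log n)$ on block graphs, that this order is attained by trees, and that the two parameters can differ on trees. They characterized the block graphs that are 2-SRIG and the trees that are 3-SRIG by forbidding certain asteroidal subgraphs. This gave recognition algorithms with running times $O(n^2+nm)$ and $O(n^3)$. They also proved that the characterization fails for block graphs when $k=3$ and for trees whenever $k\geq 4$. They asked whether one can compute in polynomial time the stab number of a block graph, the stab number of a tree, and the exact stab number of a tree (Questions 4, 5 and 7 in the arXiv version of~\cite{cf}). Later work of Chakraborty, Das, Francis and Sen~\cite{cdfs} treats subclasses of 2-SRIG. To our knowledge, no polynomial-time algorithm was known even for trees with $k=4$ or for block graphs with $k=3$.

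Similar problems arise in graph drawing. Dujmovi\'c et al.~\cite{duj} decide in linear time, for fixed $h$, whether a graph has a planar drawing on $h$ layers. The number of layers needed for a tree is studied in~\cite{sud,mar}. Ophelders and Parsa~\cite{op} minimize in polynomial time the largest number of points in which a vertical line meets a drawing of an ordered tree. These results do not apply to the stab number, where rectangles may cross each other and there are no edges to be routed.

We borrow two ideas. The first is to shorten an integer sequence by deleting stretches whose values lie between the two values at their ends. This produces the \emph{typical sequences} of Bodlaender and Kloks~\cite{bk} and of Lagergren and Arnborg~\cite{la}. The second is to decide whether a plane graph can be drawn at prescribed heights by examining the local maxima and minima along its faces. This appears in the work on strip planarity by Angelini et al.~\cite{addf} and by Fulek~\cite{ful}.

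\subsection{Contributions and organization of the paper}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:words} introduces \emph{balanced} words. In Section~\ref{sec:char} we consider \emph{sketches}, which are families of rectangles required to be correct only for pairs of vertices at distance at most two. We prove that a connected block graph has a representation if and only if it has a sketch whose boundary spells a balanced word (Theorem~\ref{thm:char}). Only $O(k)$ bits of information about a piece of this word matter, however large the piece is. In Section~\ref{sec:cores} we reduce all degrees and block sizes to $k^{O(1)}$.

Section~\ref{sec:alg} contains the main results. We recognize $k$-SRIGs and $k$-ESRIGs in time $2^{k^{O(1)}}n+O(m)$ among block graphs (Theorem~\ref{thm:block}) and in time $2^{O(k)}n$ among trees (Theorem~\ref{thm:tree}). Both bounds are linear for every fixed $k$. Since $k$ need never exceed $\lceil\log_2 n\rceil$, we obtain polynomial-time algorithms for $stab(T)$ and $estab(T)$ on all trees $T$ (Corollary~\ref{cor:main}). This settles Questions 5 and 7 of~\cite{cf}. For Question 4 we obtain a quasi-polynomial bound, but not a polynomial one.

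\section{Preliminaries}\label{sec:prelim}
Representations of different components can be placed side by side, so all graphs below are connected block graphs. The stab lines are $y=1,\ldots,y=k$. They divide the rest of the plane into \emph{gaps}, numbered $0,\ldots,k$ from the bottom. A \emph{range} is a nonempty set of consecutive integers in $\{1,\ldots,k\}$.

The closed rectangle of a vertex $v$ is $r_v=span(v)\times J(v)$, where $span(v)=[x^-_v,x^+_v]$ and $J(v)=[y^-_v,y^+_v]$. The \emph{levels} of $v$ form the range $I(v)=J(v)\cap\{1,\ldots,k\}$. For a vertex set $A$, the sets $span(A)$, $J(A)$ and $I(A)$ are the corresponding unions. Rectangles are taken in \emph{general position}: no two sides are collinear and no side lies on a stab line. Any representation can be brought into this position by enlarging its rectangles slightly. We often use the \emph{Helly property}: pairwise intersecting rectangles, or intervals, have a common point. In general position they have a common interior point.

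To treat both parameters at once, we give each vertex $v$ a \emph{list} $L(v)$ of ranges. From now on, a \emph{representation} is a $k$-stabbed rectangle intersection representation with $I(v)\in L(v)$ for all $v$. Allowing all ranges gives the $k$-SRIGs, and allowing all one-element ranges gives the $k$-ESRIGs.

A \emph{branch at $v$} is the vertex set $A$ of a component of $G-v$. Note that $A\cap N(v)$ is a clique.

\begin{observation}\label{obs:vertical}
In a representation, let $A_1,\ldots,A_s$ be disjoint vertex sets with no edges between them. If some vertical line meets a rectangle of each $A_i$, then $s\leq k$.
\end{observation}

Indeed, two rectangles that meet the same vertical line and the same stab line intersect. We need one result of Chakraborty and Francis.

\begin{theorem}[\cite{cf}]\label{thm:log}
A block graph $G$ with $b$ blocks satisfies $stab(G)\leq estab(G)\leq\max\{1,\lceil\log_2 b\rceil\}$.
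\end{theorem}

\section{Basic results on words}\label{sec:words}
We consider linear and cyclic words with letters in $\{1,\ldots,2k\}$. A \emph{factor} is a linear word formed by consecutive letters, no position being used twice. Let $\chi(c)$ be $1$ for even $c$ and $0$ for odd $c$, and put
\[
t(c,d)=\chi(\max\{c,d\})-\chi(\min\{c,d\}),\qquad \tau(c_1c_2\cdots c_s)=\sum_{i<s}t(c_i,c_{i+1}).
\]
Then $t$ is symmetric, and $t(a,c)=t(a,b)+t(b,c)$ whenever $a\leq b\leq c$.

\begin{definition}
A factor $c\cdots d$ is \emph{sandwiched} if all its letters lie between $c$ and $d$, these values included. A word is \emph{balanced} if every sandwiched factor $c\cdots d$ satisfies $\tau(c\cdots d)=t(c,d)$. To \emph{contract} a sandwiched factor is to delete all its letters except the first and the last.
\end{definition}

Monotone words are balanced. So are words whose letters all have the same parity, and factors of balanced words.

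\begin{lemma}\label{lem:contract}
Let $w'$ arise from a linear or cyclic word $w$ by contracting a factor $f$. Then $w$ is balanced if and only if $f$ and $w'$ are balanced.
\end{lemma}
\begin{proof}
Write $f=a\cdots b$. After reversing $w$ if necessary, $a\leq b$. Both conditions imply that $f$ is balanced, so assume this; in particular $\tau(f)=t(a,b)$. The factors of $w$ with neither end in the interior of $f$ correspond to the factors of $w'$. The correspondence preserves the end letters, the value of $\tau$, and the property of being sandwiched. This proves the forward implication. For the converse, let $w'$ be balanced. It remains to consider a sandwiched factor $g=c\cdots d$ of $w$ that has an end in the interior of $f$ and is not contained in $f$.

We first note the following. If a suffix of $f$ begins with a letter equal to $b$, then it has $\tau=0$, because the prefix ending at that letter is sandwiched and so has $\tau=t(a,b)=\tau(f)$. Likewise, a prefix ending with a letter equal to $a$ has $\tau=0$.

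Suppose that only the first letter of $g$ is interior to $f$, so that $g=c\cdots b\cdots d$. If $c=b$, then $b\cdots d$ is a sandwiched factor of $w'$, and $\tau(g)=0+t(b,d)=t(c,d)$. If $c<b$, then $b\leq d$ and all letters of $g$ lie in $[c,d]$. Hence $c\cdots b$ is a sandwiched factor of $f$, and $ab\cdots d$ is a sandwiched factor of $w'$. Therefore
\[
\tau(g)=t(c,b)+t(a,d)-t(a,b)=t(c,d).
\]
The case where only the last letter of $g$ is interior to $f$ is the same, with the inequalities reversed.

If both ends of $g$ are interior to $f$, then $w$ is cyclic, $g=c\cdots b\cdots a\cdots d$ and $f=a\cdots d\cdots c\cdots b$. Since both factors are sandwiched, $\{c,d\}=\{a,b\}$. The middle part $b\cdots a$ of $g$ is a sandwiched factor of $w'$. If $c=b$ and $d=a$, then $\tau(g)=0+t(a,b)+0$, as required. If $c=a$ and $d=b$, then each of $f$ and $g$ splits into three sandwiched parts with $\tau=t(a,b)$. Thus $\tau(g)=3t(a,b)=\tau(f)=t(c,d)$.
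\end{proof}

A linear word is \emph{irreducible} if it has no sandwiched factor with three or more letters. The next lemma is the usual count of typical sequences~\cite{bk}; we include its proof.

\begin{lemma}\label{lem:count}
There are $2^{O(k)}$ irreducible words, each of length $O(k)$.
\end{lemma}
\begin{proof}
An irreducible word with at least three letters goes strictly up and down in turn. Its steps $d_i=|c_{i+1}-c_i|$ never satisfy $d_{i-1}\geq d_i\leq d_{i+1}$. So the word is the union of a prefix with strictly increasing steps and a suffix with strictly decreasing steps. Read from the end with the longest step, each of these two parts lists alternately the largest and the smallest of its remaining letters, without repetition. Each part is therefore determined by its set of letters and one more bit.
\end{proof}

\section{A characterization for every number of stab lines}\label{sec:char}

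\subsection{Sketches and their contours}
\begin{definition}
A \emph{sketch} of $G$ is a family of rectangles $\{r_v\}_{v\in V(G)}$ in general position, with $I(v)\in L(v)$ for all $v$, in which adjacent vertices have intersecting rectangles and vertices at distance two have disjoint rectangles.
\end{definition}

A point of $\partial r_v$ is \emph{exposed} if it is not interior to the rectangle of a neighbour of $v$. Start at an exposed point and walk counterclockwise along $\partial r_v$. When about to enter the rectangle of a neighbour $u$, switch to $\partial r_u$ and continue by the same rule. The resulting closed curve, which may cross itself, is the \emph{contour} of the sketch.

\begin{lemma}\label{lem:contour}
The contour runs once through all the exposed parts of all the rectangles. If the sketch is a representation, then the contour is a simple closed curve bounding the union of the rectangles.
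\end{lemma}
\begin{proof}
Take disjoint copies of the rectangles and, for each edge $uv$, identify the two copies of $r_u\cap r_v$. Two neighbours of a vertex are adjacent whenever their rectangles meet, so no further identifications are implied. Near each of its points, the resulting space $\Sigma$ looks like a union of rectangles in general position in the plane. Thus $\Sigma$ is a compact surface. Its boundary consists of the exposed points and is traced by the rule above.

A set of rectangles has a common point in $\Sigma$ exactly when it corresponds to a clique, and the intersection is then a rectangle. By the nerve theorem~\cite{bj}, a polyhedron covered by finitely many subpolyhedra whose nonempty intersections are all contractible is homotopy equivalent to the nerve of the cover. Here the nerve is the clique complex of a connected block graph, which is contractible. So $\Sigma$ is a disc and has one boundary curve. For a representation, $\Sigma$ is the union of the rectangles.
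\end{proof}

A horizontal edge of the contour is either a \emph{top edge}, which runs leftwards on a top side, or a \emph{bottom edge}, which runs rightwards on a bottom side. A horizontal edge $e$ in gap $\ell$ receives the letter
\[
\lambda(e)=\begin{cases}2\ell&\text{if $e$ is a top edge,}\\ 2\ell+1&\text{if $e$ is a bottom edge.}\end{cases}
\]
Reading these letters along the contour gives the cyclic \emph{word} of the sketch. The sketch is \emph{balanced} if its word is. Note that if $e$ is lower than $f$, then $\lambda(e)\leq\lambda(f)$ unless $e$ is a bottom edge and $f$ is a top edge in the same gap.

\begin{observation}\label{obs:consecutive}
Let $e,f$ be consecutive horizontal edges, in either order, with $e$ lower than $f$. Then $\lambda(e)\leq\lambda(f)$, and between them the contour turns counterclockwise through the angle $\pi\, t(\lambda(e),\lambda(f))$.
\end{observation}
\begin{proof}
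The contour turns left at a corner of a rectangle and right when it switches rectangles. If $e$ and $f$ are of the same kind, the two turns cancel. If $e$ is a top edge and $f$ a bottom edge, both turns are to the right. If $e$ is a bottom edge and $f$ a top edge, both are to the left. In this last case $e$ and $f$ lie on the same rectangle, so a stab line separates them.
\end{proof}

\begin{theorem}\label{thm:char}
A connected block graph has a representation if and only if it has a balanced sketch. More precisely:
\begin{enumerate}
\item[(a)] every representation is a balanced sketch;
\item[(b)] for every balanced sketch there is a representation in which each vertex has the same levels as in the sketch.
\end{enumerate}
\end{theorem}

\subsection{Representations are balanced}
\begin{proof}[Proof of Theorem~\ref{thm:char}(a)]
Consider the contour of a representation.

\begin{claim}
Let $e,f$ be nonconsecutive horizontal edges that meet a common vertical line, with $e$ lower than $f$. Then $\lambda(e)<\lambda(f)$.
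\end{claim}

Otherwise they lie in the same gap, and $f$ is a top edge or $e$ is a bottom edge. By symmetry, suppose that $f$ lies on the top side of $r_u$. Let $s$ be a vertical segment joining $e$ to $f$. As $r_u$ reaches down to a stab line, $s\subseteq r_u$. The lower end of $s$ is not interior to $r_u$, so $s$ lies on a vertical side of $r_u$. A rectangle with a point of $s$ in its interior would also have an end of $s$ in its interior, since it reaches a stab line. Hence all of $s$ is exposed, and $e,f$ are consecutive. This proves the claim.

Move all horizontal edges vertically, simultaneously and at constant speeds, so that each edge $e$ arrives at height $\lambda(e)$. By the claim, nonconsecutive horizontal edges never touch. By Observation~\ref{obs:consecutive}, consecutive ones never pass each other. If two of them arrive at the same height, they have the same direction and merge into a longer edge. So the curve remains simple.

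Let $g=c\cdots d$ be a sandwiched factor of the word. If $c=d$, there is nothing to prove. Rotating the picture through $\pi$ replaces each letter $c$ by $2k+1-c$ and preserves $t$, so we may assume $c<d$. The part of the moved curve corresponding to $g$ is a simple arc in the strip $c\leq y\leq d$. Attach a vertical ray below its first point and another above its last point. We obtain a simple curve whose total turning is zero: four left turns far away close it up to a simple counterclockwise polygon, which turns through $2\pi$. The turns at the two rays are $\pi(\chi(c)-\frac12)$ and $\pi(\frac12-\chi(d))$, and the arc turns through $\pi\tau(g)$. Hence $\tau(g)=\chi(d)-\chi(c)=t(c,d)$.
\end{proof}

\subsection{From balanced sketches to representations}
We shall draw a simple curve that rises and falls exactly as the contour does. The exterior of this curve will tell us how to order the rectangles from left to right.

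\begin{proof}[Proof of Theorem~\ref{thm:char}(b)]
Call a horizontal edge a \emph{maximum} if it is higher than both the preceding and the following horizontal edge. A \emph{minimum} is defined likewise. Let $h(e)$ denote the height of $e$.

\begin{claim}[ 1]
We may assume that $h(e)\leq h(f)$ implies $\lambda(e)\leq\lambda(f)$ whenever $e,f$ are both maxima or both minima.
\end{claim}

Call the top side of $r_v$ \emph{idle} if no neighbour of $v$ has its bottom side in the same gap, and define idle bottom sides symmetrically. Choose $\epsilon>0$ so that no horizontal side is within $2\epsilon$ of a stab line. One at a time, lower each idle top side and raise each idle bottom side until it is within $\epsilon$ of a stab line. Adjacent rectangles still meet, so we keep a sketch with the same levels.

During this motion, the sequence of contour edges changes only when the moving side passes a side of the same kind belonging to a neighbour. At that moment, consecutive edges with equal letters merge or split. By Lemma~\ref{lem:contract}, repeating a letter does not affect whether a word is balanced.

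A top edge that is a maximum has left turns at both ends, so it is a whole top side. This side is idle, since a neighbour with its bottom side in the same gap would cover part of it. It is therefore now below every bottom side in its gap. Symmetrically, a bottom edge that is a minimum is above every top side in its gap. This proves Claim~1.

\begin{claim}[ 2]
There is a simple counterclockwise rectilinear polygon $C$ whose horizontal edges have, in cyclic order, the same heights and directions as those of the contour.
\end{claim}

We shorten the cyclic sequence of horizontal edges, keeping two properties: its word is balanced, and of two consecutive edges the lower one does not have the larger letter. First delete, one at a time, every edge whose height lies between the heights of its two neighbours. Each deletion is a contraction of the word, so both properties persist. Only the maxima and minima remain.

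While at least four edges remain, choose consecutive edges $e,f,g,e'$ for which $|h(f)-h(g)|$ is least. Suppose that $f$ is a maximum; the other case is symmetric. Then $h(e)\leq h(g)<h(f)\leq h(e')$. By Claim~1 and the second property,
\[
\lambda(e)\leq\lambda(g)\leq\lambda(f)\leq\lambda(e').
\]
The four letters form a sandwiched factor with $\tau=t(\lambda(e),\lambda(e'))+2t(\lambda(f),\lambda(g))$. As the word is balanced, $t(\lambda(f),\lambda(g))=0$. Thus $f$ and $g$ have the same direction. Delete them; this is again a contraction and keeps both properties.

The greatest and the least height are never lost. So we end with a top edge above a bottom edge, and a counterclockwise rectangle realizes this pair. Now undo the deletions in reverse order. A single edge is restored by putting a short step into a vertical edge. A pair $f,g$ is restored by replacing the vertical edge from $e$ to $e'$ with a narrow zigzag, whose two horizontal edges advance in the common direction of $f$ and $g$. Everything happens arbitrarily close to the replaced edge, so the polygon stays simple. Equal heights cause no contact: if $h(e)=h(g)$, then $e$ and $g$ come from the same side of one rectangle and have the same direction, and likewise for $f$ and $e'$. This proves Claim~2.

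\medskip
We identify the edges of $C$ with the corresponding edges of the contour. For a number $y$ that is not the height of a side, let $V_y=\{v\colon y\in J(v)\}$. Call the components of $G[V_y]$ the \emph{slices} at height $y$.

\begin{claim}[ 3]
Two vertices of the same slice are adjacent if and only if their spans intersect.
\end{claim}

Let $v_0v_1\cdots v_s$, with $s\geq 2$, be an induced path in the slice. For each $i$, the spans of $v_i$ and $v_{i+2}$ are disjoint. Assume that $x^+_{v_0}<x^-_{v_2}$. Whenever $x^+_{v_i}<x^-_{v_{i+2}}$, we have $x^-_{v_{i+1}}<x^+_{v_i}<x^-_{v_{i+2}}<x^+_{v_{i+3}}$, which forces $x^+_{v_{i+1}}<x^-_{v_{i+3}}$. By induction, $x^+_{v_i}<x^-_{v_{i+2}}<x^+_{v_{i+1}}$ for all $i\leq s-2$. Hence $x^+_{v_0}<x^-_{v_s}$, proving Claim~3.

\medskip
Thus the contour crosses height $y$ precisely at the two ends of $span(S)$, for each slice $S$. Define a digraph $D_y$ whose nodes are $-\infty$, $+\infty$ and the vertical edges that cross height $y$. Each slice gives an \emph{inner arc} from the edge at its left end to the edge at its right end. Each maximal interval in which the line at height $y$ meets the exterior of $C$ gives an \emph{outer arc} from its left end to its right end.

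\begin{claim}[ 4]
$D_y$ is a directed path from $-\infty$ to $+\infty$. When $y$ leaves $J(v)$, upwards or downwards, the slice $S$ containing $v$ is replaced along this path by the components of $S-v$, in the order of their spans. The order of the other slices does not change.
\end{claim}

For very small $y$, the digraph is a single outer arc. Let $y$ increase past the top side of $r_v$. The horizontal edges at this height correspond to the components of $span(S)\setminus span(S-v)$. Remove these intervals from $span(S)$ one at a time. Simultaneously remove the corresponding edges of $C$ from the cross-section of the interior of $C$. In both pictures, the effect of removing $e$ is determined by the two vertical edges attached to $e$.
\begin{itemize}
\item If one lies above $e$ and the other below, an interval is shortened, and a node of $D_y$ is renamed.
\item If both lie above $e$, an interval is split. An inner arc becomes a path of three arcs: inner, outer, inner.
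\item If both lie below $e$, an interval disappears. A path of three arcs (outer, inner, outer) becomes one outer arc.
\end{itemize}
At a bottom side, intervals are added instead, and the inverse operations take place. Each of these operations turns a directed path into a directed path and affects the order as stated. This proves Claim~4.

\medskip
Order the vertical sides of the rectangles of $V_y$ first by the position of their slice along $D_y$, and then by $x$-coordinate. By Claim~4, when $y$ passes a side of $r_v$, this order changes only by the insertion or deletion of the two sides of $r_v$. Hence all these orders extend to one linear order of all vertical sides: sweep upwards, and insert each new side anywhere between its predecessor and its successor in the current order. Choose new $x$-coordinates according to this linear order, keeping the $y$-coordinates.

If $J(u)\cap J(v)=\emptyset$, then $u,v$ are nonadjacent and their rectangles are disjoint. Otherwise $u,v\in V_y$ for some $y$. Their new spans intersect exactly when they lie in the same slice and their old spans intersect. By Claim~3, this happens exactly when they are adjacent.
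\end{proof}

\section{Reducing degrees and block sizes}\label{sec:cores}

\subsection{Exchanging branches and leaves}
\begin{definition}
Let $I,P$ be ranges. A branch $A$ at $v$ \emph{fits} $(I,P)$ if $G[A\cup\{v\}]$ has a representation with $I(v)=I$, $I(A)\subseteq P$ and $I(A\setminus N(v))\cap I=\emptyset$. No branch fits $(I,\emptyset)$.
\end{definition}

\begin{lemma}\label{lem:expand}
In a representation, let $z$ be a leaf adjacent to $v$. Then $z$ can be replaced by any collection of branches at $v$ that fit $(I(v),I(z))$, with all the new rectangles inside $r_z$.
\end{lemma}
\begin{proof}
Let $I(v)=\{a,\ldots,b\}$. For each such branch $A$, take a representation showing that it fits, and let $K=A\cap N(v)$. Choose $\epsilon>0$ so that no horizontal side is within $3\epsilon$ of a stab line. Extend each rectangle of $K$ whose bottom side is in gap $b$ down to height $b+\epsilon$. This creates no new intersection, because only the clique $K\cup\{v\}$ uses level $b$. Likewise, extend each rectangle of $K$ whose top side is in gap $a-1$ up to height $a-\epsilon$. Replace $J(v)$ by $[a-2\epsilon,b+2\epsilon]$. Now a vertex $w\in A$ is adjacent to $v$ if and only if $J(w)$ meets $J(v)$.

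Apply an increasing bijection of the $y$-axis that fixes the stab lines and takes $J(v)$ to its value in the given representation. Then intersect each $J(w)$, for $w\in A$, with $J(z)$. All these intervals meet $J(z)$, and so does $J(v)$. Hence intersections are preserved, by the Helly property, and so are the levels. Finally, compress the branches horizontally into disjoint subintervals of $span(z)\cap span(v)$, and restore general position.
\end{proof}

\begin{lemma}\label{lem:straighten}
In a representation, consider any set of branches $A$ at $v$, each satisfying
\[
\text{(i) } span(A)\subseteq span(v)\qquad\text{or}\qquad\text{(ii) } I(A)\cap I(v)=\emptyset.
\]
Replace each of them by a leaf adjacent to $v$. The resulting graph has a representation in which each new leaf has levels $I(A)$ and all other vertices keep their levels.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:char}, it suffices to replace the branches one by one while maintaining a balanced sketch. Let $K=A\cap N(v)$, and let $o$ be a common interior point of the rectangles of $K\cup\{v\}$. Since the rectangles of $K$ contain $o$, they cover a connected part of each side of $r_v$.

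In case (i) they miss the vertical sides of $r_v$, and every other rectangle of $A$ lies entirely above or entirely below $r_v$. In case (ii) they all cross the same horizontal side and miss the other one, so they cover a single arc of $\partial r_v$. Thus the contour visits $A$ in at most two stretches. An \emph{upper} stretch bypasses a covered arc meeting the top side of $r_v$, and a \emph{lower} stretch does the same for the bottom side.

Let $r_z$ be a thin rectangle around the vertical line through $o$. Obtain $J(z)$ from $J(K)$ by extending it to the top of $J(A)$ if there is an upper stretch, and to the bottom of $J(A)$ if there is a lower stretch. Then $I(z)=I(A)$, and $r_z\cap r_v$ is covered by the rectangles of $K$. By the Helly property, $r_z$ misses the rectangles of the neighbours of $v$ outside $A$. So replacing $A$ by $z$ gives a sketch.

Let $b=\max I(v)$ and $q=\max I(A)$. The letters of an upper stretch lie in $[2b,2q]$. In case (i) this holds because the stretch stays above $r_v$, and in case (ii) because of the levels of $A$. The letter $2q$ occurs, as the highest side in $A$ is exposed. Let $\alpha,\beta$ be the letters just before and just after the stretch. Each belongs to an edge on a horizontal side of $r_v$ or to a top edge lower than $y^+_v$. So $\alpha,\beta\leq 2b$, and two contractions turn this part of the word into $\alpha,2q,\beta$.

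In the new sketch, the same part reads $\alpha,2q,\beta$, possibly with a letter $2b$ inserted on either side of $2q$. These insertions undo contractions of monotone factors. The lower stretch is symmetric, so the new word is balanced by Lemma~\ref{lem:contract}.
\end{proof}

A \emph{shape} is a pair $(I,P)$ of ranges with $I\subseteq P$. Let $P^+$ and $P^-$ be the parts of $P$ above and below $I$. A \emph{gadget} of this shape in a block $B$ consists of a vertex $g\in B$ with list $\{I\}$ and two leaves $z^+,z^-$ adjacent to $g$, with lists $\{P^+\}$ and $\{P^-\}$. A leaf is omitted if its part is empty, and $g$ has no other neighbour outside $B$.

\begin{lemma}\label{lem:copy}
Suppose that a graph with a gadget in $B$ has a representation. If another gadget of the same shape is added to $B$, the new graph has a representation in which all old vertices keep their levels.
\end{lemma}
\begin{proof}
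As in the previous proof, pass to a balanced sketch in which $r_{z^+}$ and $r_{z^-}$ are thin rectangles crossing the top and bottom sides of $r_g$. The rectangles of $B$ share a point. Hence the part of the top side of $r_g$ from $r_{z^+}$ to one of the two corners misses all other rectangles of $B$. Let $\delta>0$ be small. Raise the bottom side of $r_{z^+}$ to just below $y^+_g$, make $r_{z^+}$ thinner, and slide it to within $\delta$ of that corner, keeping its span inside $span(g)$. The word does not change. Treat $z^-$ in the same way.

Give the copy of $g$ the rectangle $[x^-_g+\delta,x^+_g-\delta]\times[y^-_g-\delta,y^+_g+\delta]$. Give the copy of $z^+$ a thin rectangle with levels $P^+$ and bottom side at height $y^+_g+\delta/2$. Place it over $r_g$, at horizontal distance between $\delta$ and $2\delta$ from the same corner. Place the copy of $z^-$ symmetrically. For small $\delta$, this is a sketch of the new graph.

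Up to repeated letters, the word changes only near the leaves. With $b=\max I$ and $q=\max P$, the factor $2b,2q,2b$ at $z^+$ becomes $2b,2q,2b,2q,2b$. This undoes the contraction of a factor with only even letters. At $z^-$ the same happens with odd letters. Lemma~\ref{lem:contract} and Theorem~\ref{thm:char} complete the proof.
\end{proof}

\subsection{Cores}
Assume that $G$ has at least two vertices, and root it at a vertex that is not a cut-vertex. For a block $B$, let $p(B)$ be its vertex nearest to the root, and let $A_B$ be the branch at $p(B)$ that contains the rest of $B$. We call $B$ a \emph{child block}, and $A_B$ a \emph{child branch}, of $p(B)$. The \emph{descendants} of a vertex are the vertices of its child branches. Put $G_B=G[A_B\cup\{p(B)\}]$. For the block containing the root, $G_B=G$. We define two operations.

\medskip
\noindent\textit{Vertex reduction at $u$.} Choose $I\in L(u)$ and a family $Z$ of ranges, none containing another. Set $L(u)=\{I\}$. Delete every child branch of $u$ that fits $(I,P)$ for some $P\in Z$. For each $P\in Z$, attach to $u$ a new leaf with list $\{P\}$. The choice is allowed only if at most $2k$ old child branches remain.

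\medskip
\noindent\textit{Block reduction at $B$.} A vertex $u\in B\setminus\{p(B)\}$ \emph{matches} a shape $(I,P)$ if $I\in L(u)$ and every child branch of $u$ fits $(I,P^+)$ or $(I,P^-)$. Choose a set $Y$ of shapes. Delete every vertex that matches a shape in $Y$, together with its descendants. Add to $B$ one gadget of each shape in $Y$. The choice is allowed only if at most $2k^2+2k$ old vertices of $B\setminus\{p(B)\}$ remain. If $|B|=2$, we require $Y=\emptyset$.

\medskip
A family $Z$ has at most $k$ members and is determined by their sets of lower and upper ends. So there are at most $k^24^k$ vertex reductions at $u$. There are at most $2^{k^4}$ block reductions at $B$.

A \emph{core} of $G_B$ is obtained as follows. Perform a block reduction at $B$, and then a vertex reduction at each remaining old vertex of $B\setminus\{p(B)\}$. Finally, for each remaining old child block $B'$ of these vertices, replace $G_{B'}$ recursively by one of its cores. In a core, each block has $O(k^4)$ vertices and each vertex has at most $3k$ child blocks. A core of a tree is a tree.

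\begin{lemma}\label{lem:core}
Let $p=p(B)$, let $I$ be a range, and let $Q,Q'\subseteq\{1,\ldots,k\}$. Consider representations in which $I(p)=I$, the neighbours of $p$ use only levels in $Q$, and the remaining vertices use only levels in $Q'$. Then $G_B$ has such a representation if and only if one of its cores does.
\end{lemma}
\begin{proof}
We treat one reduction at a time. When a reduction is performed, the branches that it tests are still as they were in $G$. In every replacement below, the new vertices use only levels of the vertices they replace, and are adjacent to $p$ exactly when those were. So the conditions involving $I$, $Q$ and $Q'$ are preserved.

A vertex reduction can be undone by Lemma~\ref{lem:expand}. To undo a block reduction, use Lemma~\ref{lem:copy} to obtain a separate gadget of a matching shape for each deleted vertex. Discard unused gadgets, and replace the leaves of the others by the deleted child branches, using Lemma~\ref{lem:expand}.

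Conversely, given a representation, we find an allowed reduction that preserves representability.

For a vertex $u$, take $I(u)$ as the chosen range. Call a child branch $A$ \emph{narrow} if $span(A)\subseteq span(u)$. Any other child branch meets one of the lines $x=x^-_u$ and $x=x^+_u$, so there are at most $2k$ of those by Observation~\ref{obs:vertical}. Let $Z$ consist of the maximal ranges $I(A)$ of narrow branches $A$. In a narrow branch, only neighbours of $u$ can share a level with $u$. So each narrow branch fits $(I(u),P)$ for some $P\in Z$, and the choice is allowed. For each $P\in Z$, turn one narrow branch with $I(A)=P$ into a leaf by Lemma~\ref{lem:straighten}. The rest of the reduction only deletes vertices.

For a block $B'$, call $u\in B'\setminus\{p(B')\}$ \emph{plain} if no descendant of $u$ shares a level with $u$.

\begin{claim}
At most $2k^2+2k$ vertices of $B'\setminus\{p(B')\}$ are not plain.
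\end{claim}

Let $X_\ell$ be the union of the spans of the vertices of $B'$ that use level $\ell$. It is an interval, since these spans share a point. Suppose that $u$ and a descendant $w$ of $u$ both use level $\ell$. If $span(w)$ meets $X_\ell$, it does so at a point that lies in the span of no vertex of $B'$ other than $u$. Then $u$ supplies an endpoint of $X_\ell$, and there are at most $2k$ such vertices over all $\ell$. Otherwise, the child branch of $u$ containing $w$ meets the vertical line through an endpoint of $X_\ell$. There are at most $2k$ such lines, and Observation~\ref{obs:vertical} allows at most $k$ branches for each. This proves the claim.

A plain vertex $u$ matches the shape $(I(u),P)$, where $P$ is the set of levels used by $u$ and its descendants. Let $Y$ be the set of these shapes; it is allowed by the claim. For each shape in $Y$, keep one plain vertex that produced it. Of its child branches keep one with levels $P^+$ and one with levels $P^-$, when these sets are nonempty. Lemma~\ref{lem:straighten} turns them into the leaves of the gadget. Again, the rest of the reduction only deletes vertices. If $|B'|=2$, we simply take $Y=\emptyset$.
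\end{proof}

\section{Trees and block graphs}\label{sec:alg}

\subsection{Signatures}
The \emph{order type} of a labelled family of rectangles consists of the left-to-right order of their vertical sides and the bottom-to-top order of their horizontal sides and the stab lines.

Let $H$ be a core of $G_B$, let $p=p(B)$, and let $B^*=N_H[p]$ be the reduced block. In a sketch of $H$, an \emph{excursion} is a maximal portion of the contour that does not run along $\partial r_p$. If no point of $\partial r_p$ is exposed, the whole contour is one \emph{closed} excursion, with a cyclic word. Otherwise there are at most four excursions, because the other rectangles of $B^*$ cover a connected part of each side of $r_p$. The sketch is \emph{sound} if the word of every excursion is balanced. In particular, every balanced sketch is sound.

\begin{definition}
A \emph{signature} of a sound sketch of $H$ consists of:
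\begin{enumerate}
\item[(i)] the set $B^*$ and the order type of its rectangles;
\item[(ii)] the set of levels $I(V(H)\setminus B^*)$;
\item[(iii)] for each excursion that is not closed, its two ends (each named by the two sides that cross there) and an irreducible word obtained from its word by contractions.
\end{enumerate}
A \emph{table} for $B$ is a set of signatures of sound sketches of cores of $G_B$ that contains at least one signature of every such sketch.
\end{definition}

By Lemma~\ref{lem:count}, a table has $2^{k^{O(1)}}$ entries, and only $2^{O(k)}$ entries if $G$ is a tree. For a block formed by a new leaf and its neighbour, we regard that edge as its only core; its table can be written down directly.

\begin{lemma}\label{lem:read}
From a table for $B$ one can decide, in time $k^{O(1)}$ per entry, whether $G_B$ has a representation and which pairs $(I,P)$ the branch $A_B$ fits.
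\end{lemma}
\begin{proof}
A sound sketch with a closed excursion is balanced. In all other cases, a signature determines the word of the sketch up to contractions of balanced factors. By Lemma~\ref{lem:contract}, it therefore shows whether the sketch is balanced. It also gives the levels of $p$, of its neighbours, and of the set of remaining vertices. Now apply Theorem~\ref{thm:char} and Lemma~\ref{lem:core}, taking $Q=P$ and $Q'=P\setminus I$ for the second task.
\end{proof}

Fix the reductions at $B$ and at its vertices. Let $B_1,\ldots,B_s$ be the resulting child blocks, old and new, of the vertices of $B^*\setminus\{p\}$. A core $H$ is completed by choosing a core $H_i$ for each $B_i$. Put $W=B^*\cup B_1^*\cup\cdots\cup B_s^*$.

\begin{lemma}\label{lem:glue}
Suppose that a sketch of $H[W]$ and sketches of the $H_i$ have the same order type on each $B_i^*$. Then $H$ has a sketch with the given order types on $W$ and on every $H_i$. In any sketch of $H$, the contour consists of the parts of the rectangles of $B^*$ that are exposed in $H[W]$, together with the excursions of the $H_i$, none of which is closed. In particular, a sound sketch of $H$ restricts to sound sketches of the $H_i$.
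\end{lemma}
\begin{proof}
Apply increasing bijections of the two axes, fixing the stab lines, to make the sketch of $H_i$ agree with that of $H[W]$ on $B_i^*$. They can be chosen so that the union is in general position. Every path with at most two edges lies in $H[W]$ or in some $H_i$, so the union is a sketch.

Let $u=p(B_i)$. All neighbours of $B^*$ lie in $W$, and all neighbours of $V(H_i)\setminus\{u\}$ lie in $H_i$. So exposure is decided in these subgraphs, which gives the description of the contour. Finally, the rectangles of $B_i^*$ share a point. If those of $B_i^*\setminus\{u\}$ covered $\partial r_u$, they would cover $r_u$, and one of them would meet $r_p$. This is impossible in a sketch.
\end{proof}

\subsection{Block graphs}
\begin{theorem}\label{thm:block}
Given $k$ and a block graph $G$ with $n$ vertices and $m$ edges, one can decide whether $G$ is a $k$-SRIG, and whether it is a $k$-ESRIG, in time $2^{k^{O(1)}}n+O(m)$.
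\end{theorem}
\begin{proof}
Find the blocks in time $O(n+m)$, and compute their tables from the leaves towards the root. When $B$ is reached, Lemma~\ref{lem:read} has told us which pairs are fitted by the child branches of the vertices of $B\setminus\{p(B)\}$. So we can list all allowed reductions at $B$ and at its $O(k^2)$ remaining old vertices.

For each choice of reductions there are $k^{O(1)}$ child blocks $B_i$. Try every choice of one entry from each of their tables. This determines $W$, which has $k^{O(1)}$ vertices. Then try every order type of a sketch of $H[W]$ that agrees with the chosen entries. By Lemma~\ref{lem:glue}, each trial corresponds to a sketch of a core, and every sound sketch of a core is covered by some trial.

In each trial, trace the excursions, substituting the recorded words for the excursions of the $H_i$. By Lemma~\ref{lem:contract}, the sketch is sound exactly when the resulting words are balanced. If so, contract the linear ones until they are irreducible, and store the signature. Its part (ii) is obtained from the order type of $W$ and from part (ii) of the chosen entries.

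The time spent at $B$ is $2^{k^{O(1)}}$ times the number of vertices of $B\setminus\{p(B)\}$ and of their child blocks. These numbers sum to $O(n)$. Lemma~\ref{lem:read}, applied to the block containing the root, gives the answer.
\end{proof}

\subsection{Trees}
Even for trees, trying all order types and all combinations of entries takes more than $2^{O(k)}$ time. We avoid this by assembling the neighbourhood of a vertex piece by piece.

\begin{theorem}\label{thm:tree}
Given $k$ and a tree $T$ with $n$ vertices, one can decide whether $T$ is a $k$-SRIG, and whether it is a $k$-ESRIG, in time $2^{O(k)}n$.
\end{theorem}
\begin{proof}
We compute the tables in the same order as before. Let $B=\{p,v\}$, where $p=p(B)$. The allowed vertex reductions at $v$ can be listed in time $2^{O(k)}\deg(v)$. Fix one of them, and let $w_0=p,w_1,\ldots,w_d$ be the resulting neighbours of $v$, so that $d\leq 3k$.

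A \emph{configuration} consists of a sketch of the star on $v,w_0,\ldots,w_d$ and, for each $i\geq1$, an entry of the table for $\{v,w_i\}$ with the matching order type. These are the trials of the previous proof. It suffices to find their signatures in total time $2^{O(k)}$. Call $r_{w_i}\cap r_v$ the \emph{trace} of $w_i$. By the Helly property, the rectangles $r_{w_i}$ are pairwise disjoint if and only if their traces are.

The \emph{output} of a configuration is written during one counterclockwise walk around $\partial r_v$:
\begin{itemize}
\item on entering $r_{w_i}$ with $i\geq1$, write the recorded word of the excursion that starts there;
\item on entering $r_p$, write a marker $\#$;
\item at the start of an exposed horizontal segment, write its letter.
\end{itemize}
An excursion that starts where the walk enters $r_{w_i}$ ends where the walk next leaves $r_{w_i}$. This is clear if $r_{w_i}$ covers one arc of $\partial r_v$. If it covers two, then $r_{w_i}\setminus r_v$ has two components, and each child branch of $w_i$ is attached to only one of them, so the excursion cannot pass from one to the other.

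Consequently, cutting the cyclic output at its markers gives the words of the excursions for $B$, up to contractions of balanced factors. There are at most two markers. If there is none, then either $r_p\subseteq r_v$ and the output describes a closed excursion, or $r_v\subseteq r_p$ and there is no excursion.

\begin{claim}
Without changing the output or the order type of any pair $\{v,w_i\}$, a configuration can be modified so that the following holds. By $O(k)$ successive horizontal or vertical cuts, each crossing the whole of the current piece and avoiding all traces, $r_v$ can be divided into rectangles that contain at most one trace each.
\end{claim}

If $span(w_i)\subseteq span(v)$, shrink $span(w_i)$ to a short subinterval, choosing these subintervals pairwise disjoint. If $span(w_i)$ contains exactly one endpoint of $span(v)$, shrink it until its trace lies very close to the corresponding side of $r_v$. The covered arcs of $\partial r_v$ shrink, but they keep their cyclic order and the corners they contain. So the output is unchanged.

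Now cut just above and just below each trace that has the full width of $r_v$. In each remaining band, use vertical cuts to separate the traces at the left side, the individual traces in the middle, and the traces at the right side. The traces at one side have disjoint projections on the $y$-axis, so horizontal cuts separate them. This proves the claim.

\medskip
Only the relative order of the stab lines and of $O(k)$ sides and cuts matters. We may therefore take all coordinates from a fixed set of size $k^{O(1)}$. Reserving disjoint, interleaved subsets of it for the individual vertices and for the cuts ensures general position. Try each of the $k^{O(1)}$ choices of $r_v$. A \emph{tile} is a subrectangle of $r_v$ bounded by sides of $r_v$ and by possible cuts.

Each item of the output is written at a point of a trace or at an exposed corner of $r_v$. Assign the item to the side of $r_v$ containing that point, taking the horizontal side in the case of a corner. The items written within a tile depend only on the neighbours whose traces lie in that tile. A \emph{state} records:
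\begin{enumerate}
\item[(a)] a tile, and the set $S\subseteq\{0,\ldots,d\}$ of indices whose traces have been placed in it, away from its cuts;
\item[(b)] the rectangle $r_p$, if $0\in S$;
\item[(c)] the union, over $i\in S\setminus\{0\}$, of $I(w_i)$ and part (ii) of the entry chosen for $w_i$;
\item[(d)] for each of the four sides of $r_v$, the word written on that side within the tile.
\end{enumerate}
Generate the states with $|S|\leq1$ directly, by trying all tiles and all admissible rectangles and entries. Then repeatedly merge two states whose sets $S$ are disjoint and whose tiles are the two halves of a tile divided by a cut. A merge takes unions in (a)--(c) and concatenates the words in (d) in counterclockwise order.

Whenever a state is produced, examine the maximal marker-free factors of its four words; there are at most six. Discard the state if one of them is not balanced, and otherwise contract them until they are irreducible. In any configuration extending the state, these factors come from parts of excursions. So by Lemma~\ref{lem:contract}, no sound sketch is lost, and the contractions do not affect later tests.

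By Lemma~\ref{lem:count}, the number of states is at most
\[
k^{O(1)}\cdot 2^{3k+1}\cdot 2^k\cdot\bigl(2^{O(k)}\bigr)^6=2^{O(k)}.
\]
Hence all reachable states are found in time $2^{O(k)}$. For each state whose tile is $r_v$ and whose set $S$ is $\{0,\ldots,d\}$, join the four words cyclically and cut at the markers. Then test and contract as in the proof of Theorem~\ref{thm:block}, and store the signature.

Every such state comes from a configuration, since traces in different tiles are disjoint. By the claim, every configuration that gives a sound sketch is accounted for. So the stored signatures, over all reductions at $v$, form a table for $B$. Summing $2^{O(k)}\deg(v)$ over all vertices gives the stated time.
\end{proof}

\begin{corollary}\label{cor:main}
The stab number and the exact stab number of a tree can be computed in polynomial time. For a block graph on $n$ vertices, both can be computed in time $2^{(\log n)^{O(1)}}$.
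\end{corollary}
\begin{proof}
By Theorem~\ref{thm:log}, for $n\geq2$ it suffices to run the algorithm of Theorem~\ref{thm:tree} or Theorem~\ref{thm:block} for $k=1,\ldots,\lceil\log_2 n\rceil$.
\end{proof}

\noindent\textit{Remarks.} The proofs place no restriction on the lists. The bounds of Theorems~\ref{thm:block} and~\ref{thm:tree} therefore also hold when the input prescribes, for each vertex, the sets of stab lines that its rectangle may meet.

\section{Conclusions}
By Corollary~\ref{cor:main}, computing the stab number of a block graph is not NP-hard unless every problem in NP has a quasi-polynomial algorithm. Whether it can be done in polynomial time, as asked in~\cite{cf}, remains open. The loss in our method occurs at large cliques, where we enumerate all order types. A positive answer to the next question would close the gap.

\begin{question}
Can the block graphs that are $k$-SRIG be recognized in time $2^{O(k)}n^{O(1)}$?
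\end{question}

Our algorithm for trees is linear for each fixed $k$, but its exponent is large when $k$ is close to $\log_2 n$.

\begin{question}
Can the stab number of a tree be computed in near-linear time?
\end{question}

\begin{thebibliography}{99}

\bibitem{addf}
P.~Angelini, G.~Da~Lozzo, G.~Di~Battista, and F.~Frati.
\newblock Strip planarity testing of embedded planar graphs.
\newblock arXiv:1309.0683, 2013.

\bibitem{bj}
A.~Bj\"orner.
\newblock Topological methods.
\newblock In {\em Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{bk}
H.~L. Bodlaender and T.~Kloks.
\newblock Efficient and constructive algorithms for the pathwidth and treewidth of graphs.
\newblock {\em Journal of Algorithms}, 21(2):358--402, 1996.

\bibitem{cdfs}
D.~Chakraborty, S.~Das, M.~C. Francis, and S.~Sen.
\newblock On rectangle intersection graphs with stab number at most two.
\newblock {\em Discrete Applied Mathematics}, 289:354--365, 2021.

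\bibitem{cf}
D.~Chakraborty and M.~C. Francis.
\newblock On the stab number of rectangle intersection graphs.
\newblock {\em Theory of Computing Systems}, 64:681--734, 2020. arXiv:1804.06571.

\bibitem{duj}
V.~Dujmovi\'c, M.~R. Fellows, M.~Kitching, G.~Liotta, C.~McCartin, N.~Nishimura, P.~Ragde, F.~Rosamond, S.~Whitesides, and D.~R. Wood.
\newblock On the parameterized complexity of layered graph drawing.
\newblock {\em Algorithmica}, 52(2):267--292, 2008.

\bibitem{ful}
R.~Fulek.
\newblock Toward the Hanani--Tutte theorem for clustered graphs.
\newblock arXiv:1410.3022, 2014.

\bibitem{la}
J.~Lagergren and S.~Arnborg.
\newblock Finding minimal forbidden minors using a finite congruence.
\newblock In {\em Proceedings of ICALP}, 1991.

\bibitem{mar}
D.~Mondal, M.~J. Alam, and M.~S. Rahman.
\newblock Minimum-layer drawings of trees.
\newblock In {\em Proceedings of WALCOM}, 2011.

\bibitem{op}
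T.~Ophelders and S.~Parsa.
\newblock Minimum height drawings of ordered trees in polynomial time: homotopy height of tree duals.
\newblock In {\em Proceedings of SoCG}, 2022. arXiv:2203.08364.

\bibitem{sud}
M.~Suderman.
\newblock Pathwidth and layered drawings of trees.
\newblock {\em International Journal of Computational Geometry \& Applications}, 14(3):203--225, 2004.

\end{thebibliography}
\end{document}
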